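\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{question}[theorem]{Question}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\hcf}{\operatorname{hcf}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\head}[1]{\medskip\par\noindent{\bf #1}\ }

\begin{document}
\title{Graphs whose perfect packing threshold needs no additive constant}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For a graph $H$, let $\delta(H,n)$ be the least minimum degree that forces an $H$-factor in a graph of order $n$. K\"uhn and Osthus proved that $\delta(H,n)=(1-1/\chi^*(H))n+O(1)$, and asked for a characterization of the graphs with $\delta(H,n)=\lceil(1-1/\chi^*(H))n\rceil$. We study this problem for large $n$. When $\chi^*(H)<\chi(H)$, we give an effective characterization, except at finitely many values of $\chi^*(H)$ for each chromatic number. We also give one for a large class of graphs with $\chi^*(H)=\chi(H)$. Finally, we show that the problem is undecidable at one of the exceptional values. Thus no effective characterization can cover all graphs.
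\end{abstract}

{\bf Key words:} Perfect packing; Minimum degree; Critical chromatic number; Stability.

{\bf AMS Classifications:} 05C35; 05C70.

\section{Introduction}
\subsection{Basic notations and results}
All graphs are finite and simple. We write $G\cup G'$ for a disjoint union, $k\cdot G$ for $k$ disjoint copies of $G$, and $G\vee G'$ for a join. Let $\overline K_a$ be the edgeless graph on $a$ vertices, $P_3$ the path on three vertices, $K_r(t)$ the complete $r$-partite graph with classes of size $t$, and $T(N,a)$ the $a$-partite Tur\'an graph on $N$ vertices.

An {\it $H$-packing} is a set of vertex-disjoint copies of $H$, and an {\it $H$-factor} is a spanning $H$-packing. For $n$ divisible by $v(H)$, let $\delta(H,n)$ be the least integer such that every graph of order $n$ with at least this minimum degree has an $H$-factor. Hajnal and Szemer\'edi \cite{HS} proved that $\delta(K_r,n)=(1-1/r)n$. Koml\'os, S\'ark\"ozy and Szemer\'edi \cite{KSS} proved the conjecture of Alon and Yuster \cite{AY} that $\delta(H,n)\le(1-1/\chi(H))n+O(1)$.

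Let $r=\chi(H)\ge2$ and $h=v(H)$. Let $\sigma(H)$ be the least size of a class in a proper $r$-coloring of $H$. The {\it critical chromatic number} of Koml\'os \cite{Kom} is
\[\chi_{cr}(H)=\frac{(r-1)h}{h-\sigma(H)}.\]
Let $\hcf_\chi(H)$ be the greatest common divisor of all differences between two class sizes in a proper $r$-coloring, or $\infty$ if all these differences vanish. For $r\ge3$, we write $\hcf(H)=1$ if $\hcf_\chi(H)=1$. For $r=2$, we write $\hcf(H)=1$ if $\hcf_\chi(H)\le2$ and the orders of the components of $H$ have greatest common divisor $1$. Put $\chi^*(H)=\chi_{cr}(H)$ if $\hcf(H)=1$, and $\chi^*(H)=r$ otherwise. Thus $\chi^*(H)<r$ exactly when $\hcf(H)=1$.

In 2009, K\"uhn and Osthus determined the threshold up to a constant.

\begin{theorem}\cite{KO}\label{KOthm}
For every graph $H$ with an edge, $\delta(H,n)=(1-1/\chi^*(H))n+O(1)$. If $\hcf(H)=1$ or $\chi(H)\ge3$, then $\delta(H,n)\ge\lceil(1-1/\chi^*(H))n\rceil$.
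\end{theorem}

They posed the following problem in \cite[Section 1.3]{KO} and again in \cite[Section 2.1]{KOs}.

\begin{problem}\cite{KO,KOs}\label{prob}
Characterize the graphs $H$ for which $\delta(H,n)=\lceil(1-1/\chi^*(H))n\rceil$.
\end{problem}

Equality holds for complete graphs \cite{HS} and for $K_4$ minus an edge \cite{Kaw}. For large $n$, it holds for cycles by work of Abbasi \cite{Abb}, and for larger complete graphs minus an edge by work of Cooley, K\"uhn and Osthus \cite{CKO}. We also work with large $n$. Call $H$ {\it exact} if equality holds for all sufficiently large $n$ divisible by $h$.

\subsection{Test graphs and splits}
Put
\[\omega=h/\chi^*(H),\qquad \sigma=h-(r-1)\omega .\]
If $\hcf(H)=1$, then $\sigma=\sigma(H)<\omega$. Otherwise $\sigma=\omega=h/r$. We always write $n=kh$ and $m=\lfloor\omega k\rfloor$, so the bound in Problem~\ref{prob} is $n-m$. A graph of order $n$ is {\it dense} if its minimum degree is at least $n-m$. Equivalently, each vertex has at most $m$ non-neighbors, counting itself. If $\hcf(H)=1$ or $r\ge3$, then $H$ is exact if and only if every large dense graph has an $H$-factor.

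Let $M_a$ be a perfect matching on $a$ vertices if $a$ is even, and let $M_a=M_{a-3}\cup P_3$ if $a$ is odd.

\begin{definition}
For $0\le j\le r-1$, the test graph $G_k^j$ is the graph of order $kh$ that is the join of $j$ copies of $M_{m+1}$, of $r-1-j$ copies of $\overline K_m$, and of a last part. The test graph $G_k^{-1}$ of order $kh$ is the join of $\overline K_{m-1}$, of $r-2$ copies of $\overline K_m$, and of a last part. The last part is edgeless if it has at most $m$ vertices, and otherwise is complete bipartite with one class of size $m$.

We say that $H$ passes the tests if $G_k^{-1},G_k^0,\ldots,G_k^{r-1}$ have $H$-factors for all sufficiently large $k$.
\end{definition}

For large $k$ the test graphs are dense, and their last parts are edgeless when $\hcf(H)=1$. As with the decomposition families of Simonovits \cite{Sim74}, the tests ask what can be gained from a few edges inside the classes of a complete multipartite graph. A second kind of obstruction arises when the vertices outside $r-2$ classes span a disconnected graph.

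\begin{definition}
Let $\hcf(H)=1$ and $a,b\in\{2,\ldots,r\}$. An $(a,b)$-split of a graph is a partition of its vertices into independent sets $I_1,\ldots,I_{r-2}$, an $a$-colorable set $X$ and a $b$-colorable set $Y$, with no edge between $X$ and $Y$. The pair $(a,b)$ is good if, for some positive multiple $k$ of $r-1$, the graph $k\cdot H$ has an $(a,b)$-split with
\[|I_1|=\cdots=|I_{r-2}|=\omega k,\qquad |X|\equiv1\pmod{(r-1)(\omega+\sigma)}.\]
The weight of $(a,b)$ is $1+\varphi(a)+\varphi(b)$, where $\varphi(c)=1/(c-1)$ for $c<r$ and $\varphi(r)=0$.
\end{definition}

\subsection{Main results}
Our first result concerns the graphs with $\chi^*(H)<\chi(H)$.

\begin{theorem}\label{main1}
Let $\hcf(H)=1$.\\
(i) If $H$ is exact, then $H$ passes the tests and every pair of weight less than $\omega/\sigma$ is good.\\
(ii) If $H$ passes the tests and every pair of weight at most $\omega/\sigma$ is good, then $H$ is exact.
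\end{theorem}

\head{Remark.} Theorem~\ref{main1} is a characterization unless $\omega/\sigma$ is the weight of a pair. Since $\chi^*(H)=r-1+\sigma/\omega$, this excludes finitely many values of $\chi^*(H)$ for each $r$. For $r=3$ the excluded ratios are $2$ and $3$. For $r=2$ the only pair is always good, so a bipartite $H$ with $\hcf(H)=1$ is exact if and only if it passes the tests.

A copy of $H$ can be placed in a test graph or a split in finitely many essentially different ways. Hence the conditions are statements of Presburger arithmetic and can be checked by an algorithm. The condition on pairs is needed: $K_{1,2,2}$ passes the tests, but has no good pair.

\begin{corollary}
Let $r\ge3$ and $w\ge2$. Take an $(r-1)$-partite graph with classes $V_1,\ldots,V_{r-1}$ of sizes $w+1,w,\ldots,w$, and form $H$ by adding an edge $xy$ inside $V_1$. If $\chi(H)=r$ and $x$ has a non-neighbor $u\in V_2$, then $\delta(H,n)=(1-w/h)n$ for all large $n$ divisible by $h$.
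\end{corollary}
\begin{proof}
Giving a new color to $x$, or to both $x$ and $u$, shows that $\hcf(H)=1$, $\sigma=1$ and $\omega=w$. These two colorings and the partition $V_1,\ldots,V_{r-1}$ give $H$-factors of the test graphs. The vertex $u$ is isolated in $H[V_2\cup\{x\}]$, so every pair is good, with $X=\{u\}$.
\end{proof}

The corollary includes all odd cycles of length at least five. For many graphs with $\chi^*(H)=\chi(H)$, the tests alone decide the problem.

\begin{theorem}\label{main2}
Let $r\ge3$, $\hcf(H)\ne1$ and $\chi_{cr}(H)<r$. Put $d=\gcd(h,r)$, and suppose that $d\in\{1,r\}$ or that $h/d$ is odd. Then $H$ is exact if and only if it passes the tests.
\end{theorem}

The assumption on $d$ is automatic if $r$ is a prime or a power of two, and also if $h$ is odd. Our last result shows that the gap in Theorem~\ref{main1} cannot be closed.

\begin{theorem}\label{main3}
Fix $r\ge7$. No algorithm decides whether a given $r$-chromatic graph $H$ with $\hcf(H)=1$ and $\omega/\sigma=4/3$ is exact.
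\end{theorem}

Section 2 contains the lemmas. We prove the three theorems in Section 3 and list the cases that they do not cover in Section 4.

\section{Several lemmas}
We use the Erd\H os--Stone theorem, the regularity lemma and the blow-up lemma \cite{BL} in their usual forms. We also use the following two results.

\begin{lemma}\cite{Erd,ES}\label{box}
Given $\ell,t$ and $c>0$, there is $c'>0$ such that the following holds for large $N$. Every set of $cN^\ell$ ordered $\ell$-tuples from an $N$-set contains at least $c'N^{\ell t}$ products $U_1\times\cdots\times U_\ell$ of disjoint $t$-sets.
\end{lemma}

\begin{lemma}\cite{Sim68}\label{stab}
Given $a\ge2$, $t$ and $\eta'>0$, there is $\eta>0$ such that the following holds for large $N$. A $K_{a+1}(t)$-free graph with $N$ vertices and at least $(1-1/a-\eta)N^2/2$ edges differs from a copy of $T(N,a)$ in at most $\eta'N^2$ edges.
\end{lemma}

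\subsection{A lemma for non-extremal graphs}
Fix $\ell\ge2$ and integers $1\le z'\le z$, and put $T=(\ell-1)z+z'$. A {\it tile} is a complete $\ell$-partite graph of order $T$ in which $\ell-1$ classes have size $z$ or $z-1$ and the last class has size at most $z$. If $z'=z$, the only tile is $K_\ell(z)$. A graph $B$ of order $N$ is {\it $(\theta,\tau)$-non-extremal} if
\begin{itemize}
\item $\delta(B)\ge(1-z/T-\theta)N$;
\item every set of $zN/T$ vertices spans at least $\tau N^2$ edges;
\item when $\ell=2$, every cut of $B$ has density greater than $\tau$.
\end{itemize}

\begin{lemma}\cite[Lemma 13 of the arXiv version]{KO}\label{cover}
Let $\xi=z'/z<1$ and $1/N\ll\epsilon\ll d\ll\theta\ll\tau\ll1/T$. Let $B$ be $(\theta,\tau)$-non-extremal, of order $N$ divisible by $(\ell-1)T$. Then $V(B)$ can be partitioned into copies of the complete $\ell$-partite graph with class sizes $(\ell-1)z,\ldots,(\ell-1)z,(\ell-1)z'$, and sets $X=X_1\cup\cdots\cup X_\ell$ with the following properties. In a spanning subgraph of $B$, all pairs $(X_i,X_j)$ are $(2\epsilon,d/2)$-superregular. The size $|X|$ is divisible by $(\ell-1)T$, and for $i,j<\ell$,
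\[\bigl(1-(2\theta)^{1/10}\bigr)|X_\ell|\le\xi|X_i|\le(1-2\theta)|X_\ell|,\qquad \bigl||X_i|-|X_j|\bigr|\le d|X|/2.\]
\end{lemma}

The next statement is a special case of the absorbing lemma of Lo and Markstr\"om.

\begin{lemma}\cite{LM}\label{absorb}
Let $F$ be a graph of order $T$ and let $c,\theta>0$. There is $c'>0$ such that the following holds for every graph $B$ of large order $N$. Suppose that for any two vertices $u,v$ there are at least $cN^{2T-1}$ sets $S$ of size $2T-1$ such that $B[S\cup\{u\}]$ and $B[S\cup\{v\}]$ have $F$-factors. Then there is a set $U$ with $|U|\le\theta N$ such that $B[U\cup W]$ has an $F$-factor whenever $W\cap U=\emptyset$, $|W|\le c'N$ and $T$ divides $|W|$.
\end{lemma}

\begin{lemma}\label{tiles}
Let $1/N\ll\theta\ll\tau\ll1/T$, with $N$ divisible by $T$. Every $(\theta,\tau)$-non-extremal graph $B$ of order $N$ can be covered by vertex-disjoint tiles.
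\end{lemma}
\begin{proof}
{\bf Case 1.} $z'<z$. After removing fewer than $\ell$ tiles and changing $\theta,\tau$ by a factor of two, we may apply Lemma~\ref{cover}. Each of its complete $\ell$-partite graphs splits into $\ell-1$ tiles. For each set $X$, its inequalities and $d\ll\theta\ll1/T$ give
\[(z-1)|X|/T\le|X_i|\le z|X|/T\quad(i<\ell),\qquad |X_\ell|\le|X_1|.\]
List $X$ class by class and deal its vertices cyclically into $|X|/T$ sets. This partitions the complete $\ell$-partite graph on $X$ into tiles. The blow-up lemma embeds these tiles in $B[X]$.

\head{Case 2.} $z'=z$. Every set of $(1/\ell-\tau/2)N$ vertices spans at least $\tau N^2/2$ edges. Call two vertices $u,v$ {\it linked} if $\Omega(N^\ell)$ copies of $K_\ell$ have $\ell-1$ vertices in $N(u)\cap N(v)$. By Lemma~\ref{box}, there are then $\Omega(N^{T-1})$ sets that form a tile with either of $u,v$.

We claim that for any $u,v$, there are $\Omega(N)$ vertices linked to both. If $\ell\ge3$, all pairs are linked: choose a clique of $\ell-3$ common neighbors greedily, then an edge in the remaining common neighborhood, and then the last vertex.

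Let $\ell=2$ and $\theta\ll\beta\ll\tau$. Suppose that fewer than $\beta N$ vertices have at least $\beta N$ neighbors in each of $N(u),N(v)$. Then $|N(u)\cap N(v)|\le6\beta N$, so these two sets partition $V(B)$ into halves up to $O(\beta N)$ vertices. Hence all but $\beta N$ vertices are of one of two kinds. The first kind has fewer than $\beta N$ neighbors in $N(u)$. The second has a neighborhood differing from $N(u)$ in $O(\beta N)$ vertices. Counting the pairs between the two kinds inside $N(u)$ shows that one kind has only $O(\beta N)$ members there. So $N(u)$ either spans $O(\beta N^2)$ edges or sends out $O(\beta N^2)$ edges, a contradiction. This proves the claim.

Thus Lemma~\ref{absorb} applies to $K_\ell(z)$. It remains to cover all but $c'N$ vertices of $B-U$ by tiles. Apply the regularity lemma to $B-U$ with parameters much smaller than $c'$ and $\theta$. The reduced graph $R$, of order $\rho$, has minimum degree at least $(1-1/\ell-3\theta)\rho$, and any $(1/\ell-\tau/3)\rho$ of its vertices span an edge.

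We show that $R$ has a perfect fractional $K_\ell$-packing. Otherwise Farkas' lemma gives vertex weights $y_1\le\cdots\le y_\rho$ with negative sum such that every $K_\ell$ has nonnegative weight. Choose greedily an $\ell$-clique $Q_0$ whose $i$th vertex has index at most $(i-1)(1/\ell+3\theta)\rho+1$. For $1\le j<\ell$, choose $Q_j$ in the same way, except that its $j$th and $(j+1)$th vertices are chosen together, as an edge with both indices at most $(j/\ell-\tau/4)\rho$. Pick each $Q_j$ with $j\ge1$ with probability $\tau/4$, and $Q_0$ otherwise. Then pick a uniform vertex of that clique.

Fix an index $x$, and let $j\le\ell$ be maximal with $(j-1)(1/\ell+3\theta)\rho+1\le x$. If $j=\ell$, the chosen vertex always has index at most $x$. Otherwise this has probability at least $(j-\tau/4)/\ell$, and at least $(j+\tau/4)/\ell$ when $x\ge(j/\ell-\tau/4)\rho$. In all cases the probability is at least $x/\rho$. So the chosen vertex has negative expected weight, a contradiction.

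Split the clusters according to the fractional packing and embed tiles greedily in the resulting regular tuples. Fewer than $c'N$ vertices remain, and $U$ absorbs them.
\end{proof}

\subsection{A lemma on cubic graphs}
Gurevich and Koryakov \cite{GK} proved that it is undecidable whether a finite set of Wang tiles admits a periodic tiling of the plane. Encoding Wang tilings by local conditions on graphs is a known technique; see Cs\'oka \cite{Cs}. We need the following version.

\begin{lemma}\label{cubic}
From a finite set of Wang tiles one can compute a finite family $\mathcal F$ of $3$-colorable graphs, each with an edge, with the following properties. If there is a periodic tiling, then there are $\mathcal F$-free cubic graphs of all large even orders. Otherwise there is no $\mathcal F$-free cubic graph.
\end{lemma}
\begin{proof}
Number the Wang tiles by positive integers. A periodic tiling exists if and only if there is a finite nonempty set $X$ with commuting permutations $a,b$ and tile numbers $\lambda(x)$, such that $\lambda(x)$ matches $\lambda(ax)$ horizontally and $\lambda(bx)$ vertically.

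A {\it bead} is either $K_{3,3}$ or the $3$-cube, with one edge deleted. A {\it string} of length $i$ between two vertices consists of $i$ beads joined in series by edges at their vertices of degree two. For each $x\in X$, take four vertices $x_1,\ldots,x_4$ and join them cyclically by strings of lengths $1,2,3,3+\lambda(x)$. Call this a {\it ring}. Add the edges $x_1(ax)_3$ and $x_2(bx)_4$ for all $x$, and call the resulting triangle-free cubic graph a {\it code}.

The beads of a code are the components formed by the edges that lie on $4$-cycles. The string lengths determine $\lambda(x)$ and the indices of $x_1,\ldots,x_4$. Hence a cubic graph is a code if and only if the following holds at every vertex: it lies in a ring, the four further edges at that ring end at ring vertices with the correct indices, and the commutation and matching rules hold at that ring. This condition depends only on a ball of computable radius $R$. Here a ball consists of all edges with an end at distance less than $R$ from its root.

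List all triangle-free rooted balls of maximum degree three in which the vertices at distance less than $R$ have degree three and the condition fails at the root. Let $\mathcal F$ consist of these graphs and $K_3$. They are $3$-colorable by Brooks' theorem. A copy of such a ball in a cubic graph is the whole ball around the image of its root. So the $\mathcal F$-free cubic graphs are exactly the codes.

Disjoint unions of codes are codes, and each bead may have either six or eight vertices. Thus one code gives codes of all large even orders.
\end{proof}

\section{Proof of the main theorems}
\subsection{The structure of a dense graph}
In this subsection $H$ passes the tests and $G$ is a dense graph of large order $n=kh$. We divide $G$ into sparse sets and a non-extremal remainder, following \cite{KSS,KO}.

Let $k_0=2r(r-1)^2k_*$, where all test graphs with $k\ge k_*$ have $H$-factors. Then $z=\omega k_0$ is an even integer. Choose $k_1\equiv k\pmod{k_0}$ with $k_0\le k_1<2k_0$, so that $\lfloor\omega k_1\rfloor\equiv m\pmod z$. Let $L$ be large in terms of $H$ and $k_0$, and let
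\[1/n\ll\tau_1\ll\cdots\ll\tau_{3h+1}\ll1/L.\]
Constants in $O(\cdot)$ may depend on $L$.

Consider partitions of $V(G)$ into $m$-sets $A_1,\ldots,A_q$ and sets $B_1,\ldots,B_p$ with two properties. First, either $p=1$, or $q=r-2$ and all $|B_j|\ge\sigma k/2$. Second, at most $\tau_{q+p}n^2$ edges lie inside the sets $A_i$ or between different sets $B_j$. The trivial partition qualifies, and always $q+p\le3h$. Choose a partition with $q+p$ maximal, and put
\[\ell=r-q,\qquad T=k_0h-qz,\qquad \tau=\tau_{q+p+1}/10.\]
Choose $\tau_{q+p}\ll\eta\ll\gamma\ll\tau$. The case $\ell=0$ occurs only if $\sigma=\omega$. If $\ell\ge1$, then $T=(\ell-1)z+\sigma k_0$.

A vertex of $A_i$ has no more non-neighbors outside $A_i$ than neighbors inside it. So at most $2\tau_{q+p}n^2$ pairs leaving $A_i$ are non-edges. Replace each $A_i$ by the set of all vertices with fewer than $\gamma n$ neighbors in it. The new sets are disjoint because $G$ is dense. Let $A$ be their union and $B=V(G)\setminus A$. Every vertex of $B$ has at least $|B|-m$ neighbors in $B$. If such a vertex is new to $B$, or has fewer than $\gamma n$ neighbors in its own set $B_j$, put it in a set $B_j$ where it has most neighbors. Far fewer than $\eta n$ vertices move, and we obtain the following.
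\begin{itemize}
\item[(P1)] The surplus $s_i=|A_i|-m$ satisfies $|s_i|\le\eta n$. Each vertex of $A_i$ has at most $2\gamma n$ neighbors in $A_i$ and at most $2\gamma n$ non-neighbors outside it. At most $\eta n^2$ pairs leaving $A_i$ are non-edges.
\item[(P2)] Call $v\in B_j$ {\it typical} if it has at most $\eta n$ non-neighbors in $A$ and at most $\eta n$ neighbors in $B\setminus B_j$. All but $\eta n$ vertices of $B$ are typical.
\item[(P3)] Every vertex of $B_j$ has at least $\gamma n/2$ neighbors in each $A_i$, and also in $B_j$ if $p\ge2$.
\item[(P4)] If $p=1$, any $m-\tau n$ vertices of $B$ span at least $\tau n^2$ edges. If $\ell=2$, any cut of a set $B_j$ with both sides of size at least $0.6\sigma k$ has at least $\tau n^2$ edges.
\end{itemize}
Here (P4) follows from the maximality of $q+p$.

If $s_i>0$, then $\delta(G[A_i])\ge s_i$. By (P1), deleting $3Ls_i$ vertices from $A_i$ leaves at least $s_i|A_i|/3$ edges. Therefore
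\begin{equation}\label{inside}
G[A_i]\text{ contains }Ls_i\text{ disjoint edges, and }Ls_i\text{ disjoint copies of }P_3\text{ if }s_i\ge2.
\end{equation}

\head{Claim 1.} {\it Let $t$ be fixed.\\
(a) If $\ell\ge1$, then after any $\sqrt\gamma n$ vertices are deleted, the typical vertices of each $B_j$ span a $K_\ell(t)$. They span a $K_{\ell+1}(t)$ if $\sigma=\omega$.\\
(b) Let $v\in B_j$, and delete any $\sqrt\eta n$ other vertices. If $\ell\ge1$, then $v$ lies in a $K_r(t)$ with one class in each $A_i$ and the other classes in $B_j$. If $\ell=0$, then $N(v)$ contains a $K_r(t)$ with one class in each $A_i$.}

\begin{proof}
Let $\ell\ge1$ and $p=1$. Any $\ell-1$ vertices of $B$ have at least $|B|-(\ell-1)m\ge\sigma k-O(\eta n)$ common neighbors in $B$. Thus we find $\Omega(n^\ell)$ copies of $K_\ell$ greedily. If $\sigma=\omega$, then (P4) lets us choose an edge in place of the last vertex.

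If $p\ge2$, then $\ell=2$, and typical vertices of $B_j$ have at least $\sigma k-O(\eta n)$ neighbors in $B_j$. If also $\sigma=\omega$, then $p=2$ and both sets are almost complete. Now (a) follows from Lemma~\ref{box}.

For (b), choose the first $\ell-1$ vertices of the cliques in $N(v)$, using (P3) when $p\ge2$. This gives a $K_\ell(t)$ through $v$ whose other vertices are typical. It has at least $\gamma n/4$ remaining common neighbors in each $A_i$, as does $v$ when $\ell=0$. By (P1) and $\eta\ll\gamma$, random $t$-subsets of these neighborhoods are completely joined with positive probability.
\end{proof}

Call an $H$-packing $P$ {\it balanced} if it covers at most $\eta^{2/3}n$ vertices and, for some integer $k'$, it leaves $k'k_0h$ vertices uncovered, with exactly $k'z$ in each $A_i$. Then $|B\setminus P|=k'T$.

\head{Claim 2.} {\it Suppose that $P$ is balanced, and that either $p=1$ or $T$ divides every $|B_j\setminus P|$. Then $G$ has an $H$-factor.}

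\begin{proof}
Use tiles with $z'=\sigma k_0$; for $\ell\le1$ a tile is just a set of $T$ vertices. The join of a tile with $K_q(z)$ has an $H$-factor. Indeed, if $\sigma=\omega$ it is $G^0_{k_0}$. Otherwise it is covered by $r-1$ disjoint graphs $G^0_{k_0/(r-1)}$ or $G^{-1}_{k_0/(r-1)}$, with one of the latter for each large class of size $z-1$.

Cover the remaining non-typical vertices of $B$ by such joins, using Claim 1(b). If $\ell\ge2$, what remains of each $B_j$ is $(\gamma,\tau/2)$-non-extremal. For $p=1$, the first two conditions follow from density and (P4). For $p\ge2$, the remaining graph has order $N\le(\omega+\sigma/2)k+O(\eta n)$ and minimum degree at least $\sigma k-O(\sqrt\eta n)$. This exceeds $(1-z/T)N$ by $\Omega(n)$, which gives both conditions. When $\ell=2$, the cut condition follows from (P4), or from the minimum degree if one side has fewer than $0.6\sigma k$ vertices. So Lemma~\ref{tiles} partitions the rest of $B$ into tiles. For $\ell\le1$ this is trivial.

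For $i=1,\ldots,q$ in turn, extend each tile by $z$ common neighbors in $A_i$. Each partly extended tile is completely joined to all but $O(\gamma n)$ vertices of $A_i$. Each vertex of $A_i$ is completely joined to all but $2\gamma n$ of the partly extended tiles. Hall's theorem therefore distributes all remaining vertices of $A_i$.
\end{proof}

\head{Claim 3.} {\it If $\ell\ge1$, there is a balanced packing with $O(\eta n)$ vertices. It consists of $H$-factors of test graphs, each of which meets $B$ in typical vertices of one freely chosen set $B_j$.}

\begin{proof}
Let $I$ be the set of $i$ such that $s_i=1$ and $G[A_i]$ is a perfect matching. For $i\in I$, the vertices of $A_i$ are adjacent to everything outside $A_i$. If $I\ne\emptyset$, then $m$ and $\lfloor\omega k_1\rfloor$ are odd. Take the following disjoint graphs, each with one part in each of $A_1,\ldots,A_q$ and its other parts, including the last, in $B$:
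\begin{itemize}
\item one $G_{k_1}^{|I|}$, with its perfect matchings in the sets $A_i$, $i\in I$;
\item for each $i\notin I$ with $s_i>0$, exactly $s_i$ copies of $G_{k_0}^1$, with $M_{z+1}$ in $A_i$;
\item for each $i$ with $s_i<0$, exactly $-s_i$ copies of $G_{k_0}^{-1}$, with $\overline K_{z-1}$ in $A_i$.
\end{itemize}
Choose all the required subgraphs with edges inside the sets $A_i$ first. They exist by (\ref{inside}), since $G[A_i]$ contains a $P_3$ when $s_i=1$ and $i\notin I$. Next choose the parts in $B$ by Claim 1(a), and then the remaining parts greedily by (P1). These graphs correct every surplus, so their $H$-factors form a balanced packing.
\end{proof}

Thus $G$ has an $H$-factor if $\ell\ge1$ and $p=1$. For $p\ge2$ and $j<p$, a {\it $u$-shift at $B_j$} is a packing of $k'k_0$ copies of $H$, for some bounded $k'$, that has $k'z$ vertices in each $A_i$, meets $B$ only in $B_j\cup B_p$, and has $u$ vertices modulo $T$ in $B_j$. Adding boundedly many disjoint shifts to the packing of Claim 3 keeps it balanced. By Claim 2, it suffices to find $T$ such $1$-shifts at each $B_j$ with $j<p$.

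\subsection{Proof of Theorem~\ref{main1}}
(i) The test graphs are dense, so $H$ passes the tests. Let $(a,b)$ have weight less than $\omega/\sigma$, and let $k$ be a large multiple of $r-1$. Choose $x+y=(\omega+\sigma)k$ with
\[x\equiv1\pmod{(r-1)(\omega+\sigma)},\quad x\ge(1+\varphi(a))\sigma k+2,\quad y\ge(1+\varphi(b))\sigma k+2.\]
Let $X=T(x,a)$ if $a<r$ and $X=K_x$ if $a=r$. Define $Y$ likewise from $y$ and $b$. Both graphs have minimum degree at least $\sigma k$, so $K_{r-2}(m)\vee(X\cup Y)$ is dense. An $H$-factor of this graph shows that $(a,b)$ is good.

(ii) Let $G$ be large and dense. Since $\sigma<\omega$, we have $\ell\ge1$, and we may assume $p\ge2$. Choose $0<\mu<1/10$, depending only on $H$, such that no weight lies in $(\omega/\sigma,\omega/\sigma+3\mu]$. Put $\beta_j=|B_j|/(\sigma k)$. Then
\[\beta_j\ge1-O(\eta),\qquad \sum_j\beta_j\le1+\omega/\sigma+O(\eta).\]
Let $c_j\in\{2,\ldots,r\}$ be least with $1+\varphi(c_j)\le\beta_j+\mu$. For $j<p$, the weight of $(c_j,c_p)$ is at most $\beta_j+\beta_p+2\mu-1$. By the choice of $\mu$,
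\begin{equation}\label{weight}
(c_j,c_p)\text{ has weight at most }\omega/\sigma,\text{ with strict inequality if }p\ge3.
\end{equation}
So this pair is good.

The unused typical vertices of $B_j$ span a $K_{c_j}(t)$ for every fixed $t$. For $c_j=2$ this is Claim 1(a). For $c_j\ge3$ we have $\beta_j<(c_j-1)/(c_j-2)-\mu$. These vertices span a graph of relative minimum degree at least $1/\beta_j-O(\sqrt\eta)$, so the Erd\H os--Stone theorem applies.

Take a split witnessing that $(c_j,c_p)$ is good. The graph $(r-1)\cdot H$ has a coloring with $r-1$ classes of size $(r-1)\omega$ and a last class of size $(r-1)\sigma$. Add copies of it to the split, putting the last two classes in $X$, until $|X|\equiv1\pmod T$. Add further copies with these classes in $Y$ until the number of copies of $H$ is divisible by $k_0$. Embed $X$ in $B_j$ and $Y$ in $B_p$ using typical vertices, and then embed each $I_i$ greedily in $A_i$. This is a $1$-shift. We can repeat it $T$ times for each $j<p$, so $G$ has an $H$-factor. \qed

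\subsection{Proof of Theorem~\ref{main2}}
The test graphs are dense, so only sufficiency needs proof. Since $\chi_{cr}(H)<r$, some $r$-coloring of $H$ has two classes whose sizes differ by $g>0$. Its cyclic shifts give an $H$-factor of $K_r(z)$. Exchanging two colors in one copy gives an $H$-factor of the complete $r$-partite graph $Q$ with class sizes $z+g,z-g,z,\ldots,z$. Let $G$ be large and dense. By Section 3.1, two cases remain.

\head{Case 1.} $p\ge2$. Then $p=2$ and $q=r-2\ge1$. Embed $Q$ with its largest class in $A_1$, one class of size $z$ in each other $A_i$, and its remaining two classes in $B_2$. Embed $g$ copies of $G_{k_0}^{-1}$ with $\overline K_{z-1}$ in $A_1$, as in Claim 3. Let one of them meet $B_1$ and the others meet $B_2$. Together these graphs give a $1$-shift, which can be repeated $T$ times.

\head{Case 2.} $\ell=0$. Put $t=n-rm$, so that $\sum_is_i+|B|=t$. The {\it vector} of a vertex set lists the sizes of its intersections with $A_1,\ldots,A_r$. Write $\ee_i$ for the unit vectors and $\one$ for their sum. By Claim 1(b), any vertex of $B$ can be covered by a $K_r(z)$ with vector $z\one-\ee_i$, for any chosen $i$. We call this {\it assigning} the vertex to $A_i$.

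Let $\Lambda$ be the group of integer vectors with sum divisible by $h$. Let $\Lambda_0$ be generated by the class-size vectors of proper $r$-colorings of $H$. Its subgroup $\Lambda_1$, generated by $z\one$ and all $g(\ee_i-\ee_j)$, has finite index in $\Lambda$. The tests $G^0_{k'}$ with $r\mid k'h$ show that every constant vector of $\Lambda$ lies in $\Lambda_0$.

It suffices to cover $B$ by a packing with $O(\eta n)$ vertices such that the vector of the uncovered set lies in $\Lambda_0$. Indeed, boundedly many further copies of $H$ move this vector into $\Lambda_1$. Then $O(\eta n)$ copies of $Q$ make the packing balanced, and Claim 2 applies.

In particular, suppose that the vectors of some test graphs of bounded order generate $\Lambda/\Lambda_0$, and that $G[A]$ contains $|\Lambda/\Lambda_0|$ copies of each, all disjoint. Then we can reserve these copies, assign the vertices of $B$ arbitrarily, and correct the coset. This happens if some $G[A_i]$ has $L$ disjoint copies of $P_3$, since $G^1_{k_0}$ can then be embedded with any vector $z\one+\ee_i-\ee_j$, $j\ne i$.

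So assume that no $G[A_i]$ has $L$ disjoint copies of $P_3$. By (\ref{inside}), all $s_i\le1$. Put $I=\{i:s_i=1\}$, and say that $A_i$ has $-s_i$ {\it gaps} if $i\notin I$. There are $|B|+|I|-t$ gaps in total.

\head{Case 2.1.} $h/d$ is odd. Choose a bounded $k'\ge k_0$ such that $\omega k'$ is an odd integer. The graph $G^1_{k'}$ contains only a matching inside its largest part. If some $G[A_i]$ has $L$ disjoint edges, we use $G^1_{k'}$ to generate $\Lambda/\Lambda_0$ as above. Otherwise $I=\emptyset$, and all but $O(\gamma n)$ vertices of each $A_i$ are isolated in $G[A_i]$. Such a vertex misses at most $-s_i$ vertices of $B$.

We claim that some $t$ vertices of $B$ have at least $\gamma'n$ common neighbors in each $A_i$, where $\gamma'>0$ depends only on $\gamma$ and $r$. Put $b=\lceil r(4/\gamma)^r\rceil$ and $\gamma'=2^{-b}\gamma/4$. Choose $S\subseteq B$ of size $\min\{b,|B|\}$. Call a vertex of $A_i$ {\it frequent} if at least $\gamma'n$ vertices of $A_i$ have the same neighborhood in $S$ as it does. All but $\gamma n/4$ vertices of $A_i$ are frequent.

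If $S=B$, pick a frequent isolated vertex from each $G[A_i]$. Together they miss at most $|B|-t$ vertices of $B$. If $|S|=b$, pick frequent vertices independently at random. By (P3), their expected number of common neighbors in $S$ is at least $b(\gamma/4)^r\ge t$. The claim follows in both cases.

Since $\eta\ll\gamma$, (P1) gives a $G_{k_1}^0$ with constant vector through these $t$ vertices. Assign the other vertices of $B$ to fill the gaps. The uncovered vector is now constant.

\head{Case 2.2.} $h/d$ is even and $t=0$. Then $m$ is even. For $i\in I$, the graph $G[A_i]$ has odd order and no isolated vertex. So it contains a $P_3$, and hence an $M_{z+1}$ by (\ref{inside}). Extend this to a $G^1_{k_0}$ whose last part fills one gap. Assign the vertices of $B$ to fill the other gaps. Again the uncovered vector is constant.

\head{Case 2.3.} $h/d$ is even and $t>0$. Then $d=1$. Choose a bounded $k'\ge k_0$ with $k'h=rm'+1$ for an integer $m'$. As $h$ is even, $m'$ is odd. For $i\in I$, at most $3L$ vertices meet every $P_3$ in $G[A_i]$. Hence all but $O(\gamma n)$ vertices of $A_i$ lie in isolated edges of $G[A_i]$. The ends of these edges are adjacent to everything outside $A_i$.

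Suppose that $I$ contains distinct $i,j$. Then $G_{k'}^1$ and $G_{k'}^2$ have many disjoint copies with each of the vectors
\[m'\one+\ee_i,\qquad m'\one+\ee_j,\qquad m'\one+\ee_i+\ee_j-\ee_l\quad(l\ne i,j).\]
These generate $\Lambda/\Lambda_0$. If instead $|I|\le1$, take a $G_{k'}^1$ with vector $m'\one+\ee_i$ for $i\in I$. Take also $t-|I|$ copies of $G_{k'}^0=K_r(m')\vee K_1$, each with its single vertex in $B$. Assign the rest of $B$ to fill the gaps. The uncovered vector is constant. \qed

\subsection{Proof of Theorem~\ref{main3}}
Given a set of Wang tiles, let $\mathcal F$ be as in Lemma~\ref{cubic}. We construct a graph $H$ that is exact if and only if there is no periodic tiling.

A {\it grid} consists of sets $V_{ij}$, $1\le i,j\le r$, each of size at least two, with two vertices adjacent when they lie in different rows and different columns. It is a blow-up of the categorical product of two copies of $K_r$, whose colorings were studied by Greenwell and Lov\'asz \cite{GL}. Every independent set of a grid lies in one row or one column. The components of $H$ are of three kinds. All edges added below join different rows.

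\head{First kind.} Let $t\ge14$ be even and larger than the order of every member of $\mathcal F$. Take $|V_{ii}|=t+1$ and $|V_{ij}|=t$ for $i\ne j$. All rows and columns have the odd size $w=rt+1$. Delete the edges between the last two columns. Divide the rows into four nonempty groups, each with fewer than $r/2$ rows, the first with three rows and the second with at least two. This is possible as $r\ge7$. In each of the last two columns, insert the complete $4$-partite graph given by these groups. Now form:
\begin{itemize}
\item[(a)] for each $F\in\mathcal F\cup\{K_{1,4}\}$, one component with a copy of $F$ added inside the first part of each of these two columns;
\item[(b)] one component in which each of these two columns has one edge added inside its first part and one inside its second part;
\item[(c)] one component with a single edge added between these two columns.
\end{itemize}
An independent set lies in a row, in a column, or in the union of the last two columns. In the last case it has at most $(r-1)t+2<w$ vertices. So the maximum independent sets are the rows and the first $r-2$ columns.

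\head{Second kind.} Take one or two copies of $K_r$, so that the sum $W$ of the independence numbers of all components so far is even. Regard their vertices as rows.

\head{Third kind.} Put $u=2(W+r)$, $w'=4u-W/2$ and $s'=3u-W/2$. Take two grids with row sizes $w',\ldots,w',s'$. The first has column sizes $w',\ldots,w',w'-1,s'+1$. The second has column sizes $w'+1,w',\ldots,w',s'-1$, and one edge is added inside its first column. Both have independence number $w'$.

\medskip
The graph $H$ has independence number $8u$, and its rows give a coloring with class sizes $8u,\ldots,8u,6u$. Hence $\chi(H)=r$ and $\sigma(H)=6u$. Using columns in one grid of the third kind changes the sizes to
\[(8u,\ldots,8u,8u-1,6u+1)\quad\text{or}\quad(8u+1,8u,\ldots,8u,6u-1).\]
The first is a proper coloring, and the second has just one edge inside its first class. So $\hcf(H)=1$, $\omega=8u$, $\sigma=6u$, and $H$ passes the tests. Note that $m=8uk$ and $\sigma k=3m/4$.

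\head{Claim 4.} {\it If there is a periodic tiling, then $H$ is not exact.}

\begin{proof}
For large $k$, let $R$ be an $\mathcal F$-free cubic graph of order $m/4+2$. Put
\[X=R\vee K_3(m/4-1),\qquad G=K_{r-2}(m)\vee(X\cup K_{3m/4+1}).\]
Then $G$ has order $kh$, and every vertex has exactly $m$ non-neighbors, counting itself. Suppose that $G$ has an $H$-factor. Since $k\cdot H$ has independence number $m$, each of its components meets each class of $K_{r-2}(m)$ in a maximum independent set.

In a component of the first or third kind, these $r-2$ disjoint sets are all rows, or all lie in columns. Deleting them leaves a connected graph of even order, with one exception: in a component (a) or (b), the last two columns may remain as separate graphs of odd order. From $K_r$ a single edge remains. As $v(X)=m-1$ is odd, $X$ must contain one of the exceptional columns.

Each of the four parts of that column has at least four vertices in some class of $X$. The classes of $X$ have maximum degree at most three, so this class contains no vertex of another part. Thus the four parts lie in the four different classes of $X$. But only the class $R$ contains edges, and $R$ contains no member of $\mathcal F\cup\{K_{1,4}\}$. This is a contradiction.
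\end{proof}

\head{Claim 5.} {\it If there is no periodic tiling, then $H$ is exact.}

\begin{proof}
Let $G$ be large and dense. We use the notation of Sections 3.1 and 3.2, and may assume $p\ge2$. There are $2$-shifts at every $B_j$, $j<p$: color $k_0\cdot H$ by rows and put the last two rows in $B_p$, except that the edge they induce in one component $K_r$ goes to $B_j$.

The pair $(5,5)$ is good. Indeed, split one component (a) with $F=K_{1,4}$ by columns, putting one of its last two columns in $X$ and the other in $Y$. Split all other components by rows. Since $w$ is odd, moving edges of components $K_r$ to $X$ gives the required residue. Hence every pair with $a,b\ge5$ is good. Up to order, the only other pair of weight at most $4/3$ is $(4,r)$, whose weight is exactly $4/3$. By (\ref{weight}) and the proof of Theorem~\ref{main1}(ii), we may assume that $p=2$, $c_1=4$ and $c_2=r$.

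Because $2$-shifts exist, we only need a balanced packing $P$ with $|B_1\setminus P|$ even. If some $s_i\ne0$, then, as $m$ is even, Claim 3 uses a test graph with $T\pm1$ vertices in $B$. Placing these in $B_1$ or in $B_2$ gives either parity. If a vertex has at least $\gamma n/2$ neighbors in both $B_1$ and $B_2$, it is not typical and may be placed in either set. This also gives either parity.

So assume that all $s_i=0$ and that there is no such vertex. Then $|B|=7m/4$, and the packing of Claim 3 consists of one $G^0_{k_1}$, which can avoid any bounded set. It suffices to find one $w$-shift. For this we split one component of the first kind by columns, with one of its last two columns in $B_1$ and the other in $B_2$. All other components of $k_0\cdot H$ are split by rows, with their last two rows in $B_2$.

If the typical vertices of $B_1$ span a $K_5(w)$, use (a) with $F=K_{1,4}$. Otherwise apply Lemma~\ref{stab} to them, with $\eta\ll\eta'\ll\gamma$. They span a graph of order at most $m+O(\eta n)$ and minimum degree at least $3m/4-O(\eta n)$. We obtain a partition $B_1=D_1\cup\cdots\cup D_4$ with $|D_j|=m/4+O(\eta'n)$ and with $O(\eta'n^2)$ non-edges between different parts. Also $|B_2|=3m/4+O(\eta'n)$.

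It follows that each vertex of $B_2$ has $O(\gamma n)$ non-neighbors outside $B_1$. Each vertex of $B_1$ has at most $m/4+O(\gamma n)$ non-neighbors outside $B_2$. The greedy argument of Claim 1 therefore puts each vertex of $B_1$ in a $K_4(w)$ in $B_1$ whose other vertices are typical. Each vertex of $B_2$ lies in a large clique of $B_2$. Hence an edge between $B_1$ and $B_2$ gives a $w$-shift by (c), with the parts in $A$ chosen greedily. Assume that there is no such edge. The degree of a vertex in $B_2$ then shows that
\begin{equation}\label{big}
|B_2|\ge3m/4+1.
\end{equation}

If a vertex of $B_1$ has at least $\gamma n$ neighbors in every $D_j$, use it as the center of $K_{1,4}$ in (a). The other vertices of that column can be chosen at random among its typical neighbors. Otherwise put every vertex of $B_1$ in a set $D_j$ where it has fewer than $\gamma n$ neighbors. This moves $O(\eta'n)$ vertices. Now every vertex of $D_j$ has $O(\gamma n)$ non-neighbors outside $D_j\cup B_2$.

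Consequently any member of $\mathcal F\cup\{K_{1,4}\}$ in $G[D_j]$ extends greedily to a $w$-shift by (a). So assume that every $G[D_j]$ is $\mathcal F$-free and has maximum degree at most three. Let $d_j=\delta(G[D_j])$. If two of the $d_j$ are positive, both sets contain matchings of linear size. We can then choose two completely joined edges, one in each set, and use (b).

Thus at most one $d_j$ is positive. Since $G$ is dense, $d_j\ge|D_j|+|B_2|-m$. By (\ref{big}),
\[\sum_{j=1}^4d_j\ge|B_1|+4|B_2|-4m=3|B_2|-\frac{9m}4\ge3.\]
So some $G[D_j]$ is an $\mathcal F$-free cubic graph, contrary to Lemma~\ref{cubic}.
\end{proof}

The graph $H$ is computable from the Wang tiles. Claims 4 and 5 and the theorem of Gurevich and Koryakov prove Theorem~\ref{main3}. \qed

\section{Conclusion}
By Theorem~\ref{main3}, the large-$n$ form of Problem~\ref{prob} has no effective solution for all graphs. When $\hcf(H)=1$, Theorem~\ref{main1} confines the difficulty to graphs for which a pair of weight exactly $\omega/\sigma$ is not good. Our construction uses at least seven colors, which leaves the following question.

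\begin{question}
Is exactness decidable for graphs with $\hcf(H)=1$ and $3\le\chi(H)\le6$?
\end{question}

For $\hcf(H)\ne1$, we have not obtained a criterion when $H$ is bipartite, when $\chi_{cr}(H)=\chi(H)$, or when $1<d<r$ and $h/d$ is even.

\begin{question}
Is exactness decidable for graphs with $\chi^*(H)=\chi(H)$?
\end{question}

\begin{thebibliography}{99}
\bibitem{Abb} S. Abbasi, The solution of the El-Zahar problem, Ph.D. thesis, Rutgers University, 1998.
\bibitem{AY} N. Alon and R. Yuster, $H$-factors in dense graphs, {\it J. Combin. Theory Ser. B} 66 (1996), 269--282.
\bibitem{CKO} O. Cooley, D. K\"uhn and D. Osthus, Perfect packings with complete graphs minus an edge, {\it European J. Combin.} 28 (2007), 2143--2155.
\bibitem{Cs} E. Cs\'oka, An undecidability result on limits of sparse graphs, arXiv:1108.4995.
\bibitem{Erd} P. Erd\H os, On extremal problems of graphs and generalized graphs, {\it Israel J. Math.} 2 (1964), 183--190.
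\bibitem{ES} P. Erd\H os and M. Simonovits, Supersaturated graphs and hypergraphs, {\it Combinatorica} 3 (1983), 181--192.
\bibitem{GL} D. Greenwell and L. Lov\'asz, Applications of product colouring, {\it Acta Math. Acad. Sci. Hungar.} 25 (1974), 335--340.
\bibitem{GK} Yu. Gurevich and I. Koryakov, Remarks on Berger's paper on the domino problem, {\it Siberian Math. J.} 13 (1972), 319--321.
\bibitem{HS} A. Hajnal and E. Szemer\'edi, Proof of a conjecture of P. Erd\H os, in {\it Combinatorial Theory and its Applications II}, North-Holland, 1970, 601--623.
\bibitem{Kaw} K. Kawarabayashi, $K_4^-$-factor in a graph, {\it J. Graph Theory} 39 (2002), 111--128.
\bibitem{Kom} J. Koml\'os, Tiling Tur\'an theorems, {\it Combinatorica} 20 (2000), 203--218.
\bibitem{BL} J. Koml\'os, G. N. S\'ark\"ozy and E. Szemer\'edi, Blow-up lemma, {\it Combinatorica} 17 (1997), 109--123.
\bibitem{KSS} J. Koml\'os, G. N. S\'ark\"ozy and E. Szemer\'edi, Proof of the Alon--Yuster conjecture, {\it Discrete Math.} 235 (2001), 255--269.
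\bibitem{KO} D. K\"uhn and D. Osthus, The minimum degree threshold for perfect graph packings, {\it Combinatorica} 29 (2009), 65--107; arXiv:math/0603665.
\bibitem{KOs} D. K\"uhn and D. Osthus, Embedding large subgraphs into dense graphs, in {\it Surveys in Combinatorics 2009}, Cambridge University Press, 137--167; arXiv:0901.3541.
\bibitem{LM} A. Lo and K. Markstr\"om, $F$-factors in hypergraphs via absorption, {\it Graphs Combin.} 31 (2015), 679--712.
\bibitem{Sim68} M. Simonovits, A method for solving extremal problems in graph theory, stability problems, in {\it Theory of Graphs (Tihany, 1966)}, Academic Press, 1968, 279--319.
\bibitem{Sim74} M. Simonovits, Extremal graph problems with symmetrical extremal graphs. Additional chromatic conditions, {\it Discrete Math.} 7 (1974), 349--376.
\end{thebibliography}
\end{document}
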